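\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dual}{\mathbb{D}}
\newcommand{\edual}{\mathbb{E}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\occ}{\mathrm{occ}}

\title{Optimal Bounds for the Logic of Functional Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper sharpens the decidability theorem for Baltag and van Benthem's
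logic of functional dependence LFD into optimal bounds on time and on model
size. Satisfiability is \textsc{ExpTime}-complete, with no restriction on the
number of variables. Models, however, can be much larger than this suggests:
the worst-case size of a smallest model for a formula of length $n$ is
$2^{2^{\Theta(n)}}$. The upper bound comes from a new finite representation of
type models, in which dependence becomes inclusion between finite sets. Two
special settings locate the source of the second exponential. The optimal size
is $2^{\Theta(n)}$ for any fixed number of at least two variables, and it is
$2^{\Theta(n^2)}$ over models in which all dependence is global.

\smallskip\noindent
{\bf keywords}: Functional dependence, generalized assignment semantics, modal
logic, finite model property, complexity.
\end{abstract}

\section{Introduction: The cost of local dependence}

Whether one quantity determines another may vary with the circumstances. The
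logic LFD of Baltag and van Benthem \cite{BvB} is built around this
observation. Its formulas are evaluated at one row of a table, and they say
what is settled, among all rows, by the current entries in some chosen columns.

The central theorem of \cite{BvB} is that LFD is decidable. Its proof unravels
a finite family of syntactic types into an infinite model, and so it leaves two
quantitative questions. How hard is it to tell whether a specification can be
met? And how many rows does a table need in order to meet it? Later work
supplied partial answers. Koudijs \cite{Kou} showed that finitely many rows
suffice. Van Benthem, ten Cate and Koudijs \cite{BCK} proved
\textsc{ExpTime}-completeness when the set of variables is fixed. Here we
answer both questions for the whole language.

\subsection{Switching dependencies in a small table}

\begin{exam}\label{table}
In the following database, $z$ is a word of two bits, $u$ is its first bit, and
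$c$ is a view of $z$ in which one bit is hidden. The eight rows are printed in
two groups.
\[
\begin{array}{|ccc|}
\hline z&u&c\\ \hline
00&0&{*}0\\ 01&0&{*}1\\ 10&1&{*}0\\ 11&1&{*}1\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|ccc|}
\hline z&u&c\\ \hline
00&0&0{*}\\ 01&0&0{*}\\ 10&1&1{*}\\ 11&1&1{*}\\ \hline
\end{array}
\]
At the rows on the left, $c$ and $u$ together determine $z$. At the rows on the
right, $c$ determines $u$. Neither dependence holds globally.

Now suppose we know only that both kinds of view occur, that $c$ never
determines $z$, that $z$ determines $u$, and that each value of $u$ occurs with
a view of the second kind. A view of the first kind forces two values of $u$.
For each of these, a view of the second kind forces two values of $z$. So $z$
must take four values.
\end{exam}

Switching between two local dependencies has squared a number of values.
Section~\ref{lower} shows that this can be iterated, at a constant cost in
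formula length per round. Our main task is to prove that no formula can do
essentially worse.

\subsection{The main result}

The \emph{length} of a formula is its number of symbol occurrences, where each
variable and each predicate letter counts as one symbol. The \emph{size} of a
model is its number of admissible assignments, that is, of rows. Let $f(n)$ be
the least number such that every satisfiable formula of length at most $n$ has
a model of size at most $f(n)$.

\begin{thm}\label{main}\
\begin{enumerate}
\item Satisfiability for \emph{LFD} is decidable in deterministic time
$2^{O(n)}$, and it is \textsc{ExpTime}-complete.
\item $f(n)=2^{2^{\Theta(n)}}$. The lower bound needs no predicate symbols.
\item For formulas in a fixed number $k\ge 2$ of variables, the corresponding
bound is $2^{\Theta(n)}$.
\item Over uniform models, where local and global dependence coincide, the
corresponding bound is $2^{\Theta(n^2)}$.
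\end{enumerate}
\end{thm}

The hardness half of item 1 is quoted from \cite{BCK}. Everything else is
proved below.

\subsection{Structure of this article}

Section~\ref{types} recalls the logic and introduces an economical form of type
models. Section~\ref{rep} represents these as finite dependence models, which
yields item 1 and the upper bound in item 2. Section~\ref{lower} proves the
matching lower bound. Section~\ref{special} treats items 3 and 4.
Section~\ref{related} discusses earlier results and the origins of our methods,
and Section~\ref{concl} concludes.

\section{Types with few dependence atoms}\label{types}

\subsection{Syntax and semantics of LFD}

\begin{defi}[\cite{BvB}]
The formulas of LFD are given by
\[
\varphi ::= P\mathbf{x}\mid\neg\varphi\mid\varphi\wedge\varphi\mid
\dual_X\varphi\mid D_Xy,
\]
where $X$ is a finite set of variables. A \emph{dependence model} consists of a
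relational structure $(O,I)$ and a set $A$ of \emph{admissible assignments} of
objects in $O$ to the variables. Write $s=_Xt$ if $s$ and $t$ agree on $X$.
Truth at $s\in A$ is defined as usual for predicate atoms and Booleans, and
\[
\begin{array}{lcl}
s\models\dual_X\varphi&\text{iff}&t\models\varphi
   \text{ for all }t\in A\text{ with }s=_Xt,\\[1mm]
s\models D_Xy&\text{iff}&t(y)=s(y)
   \text{ for all }t\in A\text{ with }s=_Xt.
\end{array}
\]
\end{defi}

We abbreviate $\edual_X\varphi:=\neg\dual_X\neg\varphi$ and
$\All\varphi:=\dual_\emptyset\varphi$, and drop set brackets in subscripts.
Free variables are standard for predicate atoms and Booleans, while
$\Free(\dual_X\varphi)=\Free(D_Xy)=X$. Since each $=_X$ is an equivalence
relation, we have \emph{Locality}: assignments that agree on $\Free(\varphi)$
give $\varphi$ the same truth value \cite[Fact~3.4]{BvB}.

\subsection{Type models}

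Fix a finite set $\Phi$ of formulas closed under subformulas, and a set $V$ of
$k\ge1$ variables containing all those that occur in $\Phi$. The models we
construct assign values to $V$; any further variables can be held constant.
The \emph{agreement set} of two assignments is
\[
\Ag(s,t)=\{x\in V: s(x)=t(x)\}.
\]
The types of \cite{BvB} decide all dependence atoms over $V$, of which there
are exponentially many. Ours decide only those that already belong to $\Phi$.

\begin{defi}
Let $\Sigma,\Delta\subseteq\Phi$ and $C\subseteq V$. Call $C$
\emph{$\Sigma$-closed} if $D_Xy\in\Sigma$ and $X\subseteq C$ imply $y\in C$.
Intersections of closed sets are closed, so every $X\subseteq V$ has a least
$\Sigma$-closed superset $\cl_\Sigma(X)$. Write $\Sigma\approx_C\Delta$ if
$\Sigma$ and $\Delta$ contain the same formulas $\psi$ with
$\Free(\psi)\subseteq C$.
\end{defi}

\begin{fact}\label{same}
If $C$ is $\Sigma$-closed and $\Sigma\approx_C\Delta$, then $\Sigma$ and
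$\Delta$ have the same closed subsets of $C$, and
$\cl_\Sigma(X)=\cl_\Delta(X)$ for all $X\subseteq C$.
\end{fact}

\begin{proof}
Whether a subset of $C$ is closed depends only on the atoms $D_Xy$ with
$X\subseteq C$. In particular, $C$ is $\Delta$-closed, so both closures are
formed inside $C$.
\end{proof}

\begin{defi}
A \emph{type} is a set $\Sigma\subseteq\Phi$ satisfying the following
conditions, for all formulas in $\Phi$ of the displayed forms:
\begin{itemize}
\item[(a)] $\neg\psi\in\Sigma$ iff $\psi\notin\Sigma$;
\item[(b)] $\psi\wedge\chi\in\Sigma$ iff $\psi\in\Sigma$ and $\chi\in\Sigma$;
\item[(c)] if $\dual_X\psi\in\Sigma$, then $\psi\in\Sigma$;
\item[(d)] $D_Xy\in\Sigma$ iff $y\in\cl_\Sigma(X)$.
\end{itemize}
A \emph{type model} is a nonempty family $\fM$ of types such that, for all
$\Sigma\in\fM$:
\begin{itemize}
\item[(e)] if $\dual_X\psi\in\Phi-\Sigma$, then some $\Delta\in\fM$ has
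$\psi\notin\Delta$ and $\Sigma\approx_{\cl_\Sigma(X)}\Delta$;
\item[(f)] $\Sigma\approx_{\cl_\Sigma(\emptyset)}\Delta$ for all
$\Delta\in\fM$.
\end{itemize}
\end{defi}

By (f) and Fact~\ref{same}, all members of a type model have the same set of
\emph{constants} $C_0:=\cl_\Sigma(\emptyset)$.

\begin{fact}\label{sound}
In a dependence model with $A\ne\emptyset$, the sets
$\type(s)=\{\psi\in\Phi:s\models\psi\}$ for $s\in A$ form a type model.
\end{fact}

\begin{proof}
Let $\Sigma=\type(s)$. For every $t\in A$, the set $\Ag(s,t)$ is
$\Sigma$-closed, by the truth clause for dependence atoms. Hence $s=_Xt$
implies that $s$ and $t$ agree on $\cl_\Sigma(X)$, and then Locality gives
$\Sigma\approx_{\cl_\Sigma(X)}\type(t)$. This yields (d), (e) and (f).
Conditions (a)--(c) are immediate.
\end{proof}

\subsection{Realizations}

The next notion isolates what a converse construction has to deliver. Call
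$X\subseteq V$ \emph{relevant} if $X=\emptyset$ or $X=\Free(\psi)$ for some
$\psi\in\Phi$.

\begin{defi}
A \emph{realization} of a type model $\fM$ is a nonempty set $A$ of
assignments, in which distinct variables have disjoint ranges, together with a
map $\tau:A\to\fM$ such that:
\begin{itemize}
\item[(R1)] for all $s,t\in A$, the set $\Ag(s,t)$ is $\tau(s)$-closed, and
$\tau(s)\approx_{\Ag(s,t)}\tau(t)$;
\item[(R2)] if $s\in A$, $C=\cl_{\tau(s)}(X)$ for a relevant $X$, and
$\tau(s)\approx_C\Delta\in\fM$, then some $t\in A$ has $\tau(t)=\Delta$ and
$\Ag(s,t)=C$.
\end{itemize}
\end{defi}

\begin{lem}[Truth Lemma]\label{truth}
In a realization, $\tau$ is surjective, and the predicates can be interpreted
so that $\type(s)=\tau(s)$ for all $s\in A$.
\end{lem}

\begin{proof}
Surjectivity follows from (f) and (R2) with $X=\emptyset$. Take as objects all
values of assignments in $A$, and put
$I(P)=\{t(\mathbf{y}):t\in A,\ P\mathbf{y}\in\tau(t)\}$. We show by induction
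on $\psi\in\Phi$ that $s\models\psi$ iff $\psi\in\tau(s)$. The Boolean steps
use (a) and (b).

\smallskip
Case 1: \emph{Predicate atoms.} If $P\mathbf{x}\in\tau(s)$, then
$s\models P\mathbf{x}$. Conversely, let $s(\mathbf{x})=t(\mathbf{y})$ with
$P\mathbf{y}\in\tau(t)$. Disjointness of ranges gives $\mathbf{x}=\mathbf{y}$,
and so $P\mathbf{x}\in\tau(s)$ by (R1).

\smallskip
Case 2: \emph{Modalities.} If $\dual_X\psi\in\tau(s)$ and $s=_Xt$, then
$\dual_X\psi\in\tau(t)$ by (R1), so $\psi\in\tau(t)$ by (c). If
$\dual_X\psi\notin\tau(s)$, then (e) and (R2) provide $t=_Xs$ with
$\psi\notin\tau(t)$. Now apply the inductive hypothesis.

\smallskip
Case 3: \emph{Dependence atoms.} If $D_Xy\in\tau(s)$ and $s=_Xt$, then
$y\in\Ag(s,t)$, since this set is closed. If $D_Xy\notin\tau(s)$, then
$y\notin\cl_{\tau(s)}(X)$ by (d). So (R2) with $\Delta=\tau(s)$ provides
$t=_Xs$ with $t(y)\ne s(y)$.
\end{proof}

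\section{Finite representation of type models}\label{rep}

The construction has two stages. First, the value of each variable is made a
finite set of tokens, in such a way that $y$ depends on $X$ exactly when the
tokens of $y$ are among those of $X$. The values of $X$ then leave only a
bounded number of possibilities for the value of $y$, however large the supply
of tokens is. Second, a random selection keeps at most one of these
possibilities. With a large enough supply, all required witnesses survive the
selection.

\subsection{Dependence as inclusion between sets}

Choose integer \emph{weights} $q(x)\ge2$ for $x\in V$, and put
\[
h(C)=\prod_{x\in V-C}q(x),\qquad R=h(\emptyset).
\]
The function $h$ decreases strictly with respect to inclusion, and $R\ge2^k$.
It does not depend on any type, and this is what will make different types fit
together. For a type $\Sigma$ and a set $F\subseteq V$, define the integer
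\begin{equation}\label{mu}
\mu_\Sigma(F)=\sum_{Y\subseteq V-F}(-1)^{|Y|}\,h(\cl_\Sigma(F\cup Y)).
\end{equation}
M\"obius inversion on the subsets of $V$ gives
\begin{equation}\label{inv}
\sum_{F\supseteq X}\mu_\Sigma(F)=h(\cl_\Sigma(X))
\qquad\text{for all }X\subseteq V.
\end{equation}

\begin{defi}
The weights are \emph{adequate} if $\mu_\Sigma(F)\ge0$ for all types $\Sigma$
and all $F\subseteq V$. In that case the \emph{pattern} of $\Sigma$ is the set
\[
\Pi^\Sigma=\{(F,j):F\subsetneq V,\ 1\le j\le\mu_\Sigma(F)\},
\]
with the subsets $\Pi^\Sigma_X=\{(F,j)\in\Pi^\Sigma:X\not\subseteq F\}$ for
$X\subseteq V$. Note that $\Pi^\Sigma_X=\bigcup_{x\in X}\Pi^\Sigma_x$.
\end{defi}

\begin{exam}
Suppose there are three variables, and the closed sets are $\emptyset$, the
singletons, and $V$. With a constant weight $q$ we get $\mu(\{x\})=q^2-1$ and
$\mu(\emptyset)=q^3-3q^2+2$. So $q=2$ is not adequate. For $q=3$, each pair of
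variables shares eight tokens that the third variable lacks, and two more
tokens are common to all three.
\end{exam}

\begin{fact}\label{pattern}
With adequate weights, the following hold for all types $\Sigma,\Delta$.
\begin{enumerate}
\item $|\Pi^\Sigma_X|=h(\cl_\Sigma(\emptyset))-h(\cl_\Sigma(X))$. In
particular, $|\Pi^\Sigma|<R$.
\item $\Pi^\Sigma_Y\subseteq\Pi^\Sigma_X$ iff $Y\subseteq\cl_\Sigma(X)$.
\item If $C$ is $\Sigma$-closed and $\Sigma\approx_C\Delta$, then some
bijection $g:\Pi^\Delta_C\to\Pi^\Sigma_C$ maps $\Pi^\Delta_x$ onto
$\Pi^\Sigma_x$ for every $x\in C$.
\end{enumerate}
\end{fact}

\begin{proof}
Item 1 follows from \eqref{inv}. For item 2, the inclusion holds iff
$|\Pi^\Sigma_{X\cup Y}|=|\Pi^\Sigma_X|$. By item 1 and the strict monotonicity
of $h$, this means that $\cl_\Sigma(X\cup Y)=\cl_\Sigma(X)$.

For item 3, partition $\Pi^\Sigma_C$ into cells, putting $(F,j)$ into the cell
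with index $F\cap C$. By \eqref{inv} and inclusion--exclusion, the cell with
index $X\subsetneq C$ has
\[
\sum_{Y\subseteq C-X}(-1)^{|Y|}\,h(\cl_\Sigma(X\cup Y))
\]
elements. By Fact~\ref{same}, the corresponding cell for $\Delta$ has the same
size. Let $g$ match the cells bijectively. For $x\in C$, membership in $\Pi_x$
depends only on the index of the cell.
\end{proof}

\subsection{Choosing the weights}

The size of our models will be exponential in a power of $R$, so the weights
should be small. Let $\occ(x)$ be the number of dependence atoms in $\Phi$ in
which $x$ occurs.

\begin{prop}\label{weights}
Each of the following choices of weights is adequate:
\[
(1)\quad q(x)=2k,\qquad\qquad (2)\quad q(x)=8^{\,1+2\occ(x)}.
\]
\end{prop}

For a formula of length $n$, the first choice gives only $R=2^{O(n\log n)}$.
The second gives $R=2^{O(n)}$, which is what the optimal bound requires. It
exploits the fact that a short formula can link only few variables to each
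other. The proof uses an induction familiar from the theory of polymer models
and the Lov\'asz Local Lemma, cf.\ \cite{GK,SS}.

\begin{proof}
Fix a type $\Sigma$ and a set $F\subseteq V$. If $F$ is not closed, pick
$y\in\cl_\Sigma(F)-F$. The terms of \eqref{mu} cancel in pairs $Y$,
$Y\cup\{y\}$, so $\mu_\Sigma(F)=0$. Assume from now on that $F$ is closed. Put
$W=V-F$, and for $Y\subseteq W$ put $\overline Y=\cl_\Sigma(F\cup Y)-F$. Then
$\overline\emptyset=\emptyset$, and
\begin{equation}\label{ratio}
\frac{\mu_\Sigma(F)}{h(F)}
=\sum_{Y\subseteq W}(-1)^{|Y|}\prod_{x\in\overline Y}\frac1{q(x)}.
\end{equation}

\emph{Proof of Part 1.} The term for $Y=\emptyset$ is $1$. Since
$Y\subseteq\overline Y$, the absolute values of the other terms sum to at most
$(1+\frac1{2k})^k-1\le\sqrt e-1<1$.

\medskip
\emph{Proof of Part 2.} Each atom $D_Xy\in\Sigma$ with $y\notin F\cup X$ gives
a \emph{rule} with premises $X-F$ and conclusion $y$. The set of premises is
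nonempty, because $F$ is closed. Call $E\subseteq W$ \emph{stable} if
$\overline E=E$; equivalently, $E$ is closed under these rules.

Define a graph on $W$ by drawing, for each rule, a path that runs through its
premises in some order and ends at its conclusion. The degree of $x$ is at most
$2\occ(x)$. For $E\subseteq W$, let $E^+$ consist of $E$ and all its
neighbours, and put $d(E)=\sum_{x\in E}(1+2\occ(x))$. Then
$|E|\le|E^+|\le d(E)$. Now define
\[
a(E)=8^{-d(E)}\sum_{Y:\ \overline Y=E}(-1)^{|Y|},
\qquad Z(U)=\sum_{E\subseteq U}a(E)\quad(U\subseteq W).
\]
The right-hand side of \eqref{ratio} is $Z(W)$. We have $a(\emptyset)=1$, while
$a(E)=0$ if $E$ is not stable. In all cases,
\begin{equation}\label{small}
|a(E)|\le2^{|E|}\,8^{-d(E)}\le4^{-|E^+|}.
\end{equation}

\emph{Claim (a): If $E_1,E_2$ are disjoint and no edge joins them, then
$a(E_1\cup E_2)=a(E_1)\,a(E_2)$.}

Suppose the premises of a rule lie in $E_1\cup E_2$. They form a nonempty
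connected set, so they lie in one part, say $E_1$. The conclusion is adjacent
to a premise, so it is not in $E_2$. It follows that $E_1\cup E_2$ is stable
iff both parts are. If it is not stable, both sides of the claim vanish. If it
is, let $Y_i\subseteq E_i$. The sets $\overline{Y_i}\subseteq E_i$ are stable
and no edge joins them, so their union is stable. Hence
$\overline{Y_1\cup Y_2}=\overline{Y_1}\cup\overline{Y_2}$, and the sum defining
$a(E_1\cup E_2)$ factors.

\medskip
\emph{Claim (b): For all $U\subseteq W$ we have $Z(U)>0$, and
$Z(U)\ge\frac12Z(U-\{x\})$ for all $x\in U$.}

Use induction on $|U|$, starting from $Z(\emptyset)=1$. Let $x\in U$. Classify
the sets $E\subseteq U$ containing $x$ by the connected component $H$ of $x$ in
$E$. The rest of $E$ is an arbitrary subset of $U-H^+$, so Claim (a) gives
\[
Z(U)=Z(U-\{x\})+\sum_H a(H)\,Z(U-H^+),
\]
where $H$ ranges over the connected subsets of $U$ that contain $x$. The set
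$U-H^+$ arises from $U-\{x\}$ by deleting at most $|H^+|-1$ points. By the
inductive hypothesis,
\[
0<Z(U-H^+)\le2^{|H^+|-1}\,Z(U-\{x\}).
\]
Together with \eqref{small}, this yields
\[
Z(U)\ge Z(U-\{x\})\Bigl(1-\frac12\sum_H2^{-|H^+|}\Bigr).
\]
Finally, $2^{-|H^+|}$ is the probability that $H$ is the component of $x$ in a
uniformly random subset of $W$. These events are mutually exclusive, so the
last sum is at most $1$. This proves Claim (b), and in particular $Z(W)>0$.
\end{proof}

\subsection{Selecting the admissible assignments}

The following is a finite and quantitative counterpart of the representation
theorem \cite[Theorem~4.8]{BvB}.

\begin{thm}\label{Rep}
Let $\fM$ be a type model with $N$ types, and let $R$ be the product of a
system of adequate weights. There is a dependence model with
\[
\fM=\{\type(s):s\in A\}\qquad\text{and}\qquad|A|\le(2N)^{6R^4}.
\]
\end{thm}

\begin{proof}
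By Lemma~\ref{truth}, it suffices to find a realization of this size. Put
$K=(2N)^{R^3}$. Since $R\ge2^k\ge2$, we have
\begin{equation}\label{K}
K\ge(N2^{kR})^{2^k},\qquad K\ge N^22^k,\qquad K\ge2R\ge4.
\end{equation}
Fix a set $\Omega$ of $K^5$ tokens.

\medskip
\emph{Placements and labels.} A \emph{placement} is a pair $(\Sigma,e)$ of a
type $\Sigma\in\fM$ and an injection $e:\Pi^\Sigma\to\Omega$. We write $e[X]$
for the image of $\Pi^\Sigma_X$, so that $e[X]=\bigcup_{x\in X}e[x]$. The
placement induces the assignment $x\mapsto(x,e[x])$. There are at most
$NK^{5R}$ placements.

To each $T\subseteq\Omega$ with $|T|<R$, attach a \emph{label}
$(\Gamma_T,\lambda_T)$, consisting of a type $\Gamma_T\in\fM$ and a map
$\lambda_T:V\to\mathcal P(T)$. The labels are chosen uniformly and
independently at random, each from at most $N2^{kR}$ possibilities. A placement
$(\Sigma,e)$ is \emph{recorded at} a $\Sigma$-closed set $E$ if, for $T=e[E]$,
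\[
\Gamma_T\approx_E\Sigma\qquad\text{and}\qquad
\lambda_T(x)=e[x]\ \text{ for all }x\in E.
\]
This event depends only on the label of $T$, and its probability is at least
$(N2^{kR})^{-1}$. A placement is \emph{approved} if it is recorded at every
$\Sigma$-closed set $E\ne C_0$. Let $A$ be the set of assignments induced by
approved placements. Then $|A|\le NK^{5R}\le K^{6R}=(2N)^{6R^4}$.

\medskip
\emph{Condition (R1).} This holds for every choice of labels. Let $s,s'$ be
induced by approved placements $(\Sigma,e)$, $(\Sigma',e')$, and put
$X=\Ag(s,s')$. We show that $X$ is $\Sigma$-closed and that
$\Sigma\approx_X\Sigma'$.

By Fact~\ref{pattern}(2), the variables in $C_0$ always receive the empty set
of tokens, so $C_0\subseteq X$. If $X=C_0$, we are done by (f). Otherwise, the
sets $E=\cl_\Sigma(X)$ and $E'=\cl_{\Sigma'}(X)$ both differ from $C_0$, and
Fact~\ref{pattern}(2) gives
\[
e[E]=e[X]=e'[X]=e'[E']=:T.
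\]
Thus the two placements are recorded in the same label, and we have
$\Sigma\approx_E\Gamma_T$ and $\Sigma'\approx_{E'}\Gamma_T$. By
Fact~\ref{same}, $E=\cl_{\Gamma_T}(X)=E'$. Hence $\Sigma\approx_E\Sigma'$, and
$e[x]=\lambda_T(x)=e'[x]$ for all $x\in E$. The latter shows that $E=X$, as
required.

In particular, $s=s'$ implies $\Sigma=\Sigma'$. So putting $\tau(s)=\Sigma$
defines a map on $A$, and this map satisfies (R1).

\medskip
\emph{Requests and candidates.} A \emph{request} consists of a placement
$(\Sigma,e)$, approved or not, a $\Sigma$-closed set $C$, and a type
$\Delta\in\fM$ with $\Sigma\approx_C\Delta$. By \eqref{K}, there are at most
$N^22^kK^{5R}\le K^{6R}$ requests.

For each request we make the following choices before drawing the labels. Take
a bijection $g$ as in Fact~\ref{pattern}(3). Take $K^4$ pairwise disjoint
blocks $B_j\subseteq\Omega$ of size $R$ that avoid the image of $e$; there is
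room for them, since $R(K^4+1)\le K^5$. The $j$-th \emph{candidate} is a
placement $(\Delta,e_j)$, where $e_j$ equals $e\circ g$ on $\Pi^\Delta_C$ and
maps the rest of $\Pi^\Delta$ injectively into $B_j$. As $C$ is
$\Delta$-closed, Fact~\ref{pattern} shows that
\begin{equation}\label{fresh}
e_j[X]=e[X]\ \text{ if }X\subseteq C,\qquad\quad
e_j[X]\text{ meets }B_j\text{ and no other block}\ \text{ if }X\not\subseteq C.
\end{equation}
A candidate \emph{succeeds} if it is recorded at every $\Delta$-closed set
$E\not\subseteq C$.

The sets $e_j[E]$ involved here are pairwise distinct: for different $j$ by
\eqref{fresh}, and for the same $j$ and different closed sets $E$ by
Fact~\ref{pattern}(2). So their labels are independent. By \eqref{K}, the
candidates succeed independently, each with probability at least $1/K$. The
probability that some request has no successful candidate is therefore at most
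\[
K^{6R}(1-1/K)^{K^4}\le\exp(6R\ln K-K^3)\le\exp(3K^2-K^3)<1.
\]
Fix labels for which every request has a successful candidate.

\medskip
\emph{Nonemptiness and condition (R2).} Consider any request with $C=C_0$.
Since $C_0$ is the least closed set, a successful candidate is approved. So
$A\ne\emptyset$.

Now let $s\in A$ be induced by the approved placement $(\Sigma,e)$, let $C$ be
$\Sigma$-closed, and let $\Sigma\approx_C\Delta\in\fM$. Take a successful
candidate $(\Delta,e_j)$ for this request. If $E\subseteq C$ is $\Delta$-closed
and $E\neq C_0$, then $E$ is also $\Sigma$-closed, so $(\Sigma,e)$ is recorded
at $E$. By \eqref{fresh} and $\Sigma\approx_E\Delta$, so is $(\Delta,e_j)$.
Thus the candidate is approved. It induces an assignment $t\in A$ with
$\tau(t)=\Delta$, and $\Ag(s,t)=C$ by \eqref{fresh}.
\end{proof}

\subsection{Model size and complexity}

Given a formula $\varphi$ of length $n$, let $\Phi$ be its set of subformulas
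and $V$ its set of variables (with one dummy variable if there are none). Then
$|\Phi|\le n$, $k\le n$ and $\sum_x\occ(x)\le n$, and there are at most $2^n$
types.

\begin{cor}\label{upper}
Every satisfiable formula of length $n$ has a model of size at most
$2^{2^{40n}}$.
\end{cor}

\begin{proof}
Apply Fact~\ref{sound} and Theorem~\ref{Rep}, with the second choice of weights
in Proposition~\ref{weights}. Then $R\le8^{3n}=2^{9n}$, so
$\log_2|A|\le6(n+1)2^{36n}\le2^{40n}$.
\end{proof}

\begin{cor}\label{time}
Satisfiability for \emph{LFD} is decidable in time $2^{O(n)}$, and it is
\textsc{ExpTime}-complete.
\end{cor}

\begin{proof}
By Fact~\ref{sound} and Theorem~\ref{Rep}, $\varphi$ is satisfiable iff it
belongs to a member of some type model. This can be tested by type elimination
in the style of Pratt \cite{Pratt}. For each type $\Sigma_0$ containing
$\varphi$, put $C=\cl_{\Sigma_0}(\emptyset)$ and start with the family of all
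types $\Delta\approx_C\Sigma_0$. By Fact~\ref{same}, this family and all its
subfamilies satisfy (f). Repeatedly delete types that violate (e) in the
current family, and accept if $\Sigma_0$ survives.

If $\Sigma_0$ survives, the remaining types form a type model. Conversely, a
type model containing $\Sigma_0$ is included in the initial family, and none of
its members is ever deleted. Closures are computable in polynomial time, so the
whole procedure takes time polynomial in $2^n$.

For hardness, we use \cite[Theorem~5.3]{BCK}: for any fixed finite set of at
least two variables, satisfiability is \textsc{ExpTime}-complete already for
the monadic fragment of LFD.
\end{proof}

\section{Forcing large models}\label{lower}

We now iterate Example~\ref{table}. For $m\ge1$, take variables
$z,c_0,\dots,c_m,u_1,\dots,u_m$, and put
\[
\theta_m:=\All\Bigl(\neg D_{c_0}z\ \wedge\
\bigwedge_{i=1}^m(\alpha_i\wedge\beta_i\wedge\gamma_i\wedge\delta_i)\Bigr),
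\]
where
\[
\begin{array}{ll}
\alpha_i:=D_{c_{i-1}}c_i,&
\beta_i:=D_{c_i,z}\,u_i,\\[1.5mm]
\gamma_i:=\edual_{c_i}\dual_{c_{i-1}}D_{c_{i-1},u_i}\,z,\qquad&
\delta_i:=\edual_{c_i,u_i}D_{c_{i-1}}u_i.
\end{array}
\]
This formula has length $O(m)$ and contains no predicate symbols.

\begin{thm}\label{large}
The formula $\theta_m$ is satisfiable, and in each of its models $z$ takes at
least $2^{2^m}$ values.
\end{thm}

\begin{proof}
\emph{Satisfiability.} Let $z$ range over the strings of $2^m$ bits, seen as
functions $w:\{0,1\}^m\to\{0,1\}$. For a position $p\in\{0,1\}^m$, let $B_i(p)$
be the block of all positions that share their first $m-i$ letters with $p$.
For $i\ge1$, let $L_i(p)$ be the left half of this block, where the next letter
is $0$. For each pair $(w,p)$, admit the assignment
\[
z\mapsto w,\qquad
c_i\mapsto\bigl(B_i(p),\ w\!\upharpoonright\!(\{0,1\}^m-B_i(p))\bigr),\qquad
u_i\mapsto w\!\upharpoonright\!L_i(p).
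\]
So $c_i$ is a view of $w$ in which a block of $2^i$ bits is hidden, and $u_i$
is the left half of the hidden part.

Flipping the bit at $p$ changes $z$ but not $c_0$, so $\neg D_{c_0}z$ holds
everywhere. The formulas $\alpha_i$ and $\beta_i$ hold by inspection. Next,
moving $p$ within $B_i(p)$ changes neither $c_i$ nor $u_i$. If we move $p$ into
the left half, then $c_{i-1}$ hides exactly the bits that $u_i$ shows, and the
same holds at every assignment with this value of $c_{i-1}$. This gives
$\gamma_i$. If we move $p$ into the right half, then $c_{i-1}$ shows all the
bits of $u_i$. This gives $\delta_i$.

\medskip
\emph{The lower bound.} Take any model of $\theta_m$. We prove by induction on
$i\le m$ that $z$ takes at least $2^{2^i}$ values on each equivalence class of
$=_{c_i}$. For $i=0$, this is what $\neg D_{c_0}z$ says.

Let $i\ge1$, put $b=2^{2^{i-1}}$, and let $Q$ be a $c_i$-class. By $\alpha_i$,
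$Q$ is a union of $c_{i-1}$-classes. By $\gamma_i$, on one of these $z$ is a
function of $u_i$. Since $z$ takes at least $b$ values there, so does $u_i$.

For each such value $o$ of $u_i$, the formula $\delta_i$ provides a
$c_{i-1}$-class $Q_o\subseteq Q$ on which $u_i$ is constantly $o$. Again, $z$
takes at least $b$ values on $Q_o$. By $\beta_i$, these sets of $z$-values are
disjoint for different $o$. Hence $z$ takes at least $b^2=2^{2^i}$ values
on~$Q$.
\end{proof}

Corollary~\ref{upper} and Theorem~\ref{large} together prove item 2 of
Theorem~\ref{main}.

\begin{rem}
The same optimal bound holds when size is measured by the number of objects.
Theorem~\ref{large} counts objects, and the models of Theorem~\ref{Rep} have at
most $k|A|$ of them.
\end{rem}

\section{Two special settings}\label{special}

The formulas $\theta_m$ use a growing number of variables, as well as
dependencies that vary from one assignment to another. Removing either feature
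removes one exponential.

\subsection{A fixed number of variables}

Both lower bounds in this section use a standard binary counter. Take unary
predicates $P_1,\dots,P_m$ for the bits of a number $\nu(o)\in\mathbb Z/2^m$
attached to each object $o$, and unary predicates $Q_1,\dots,Q_{m+1}$ for the
carries. Consider the following formulas of length $O(m)$:
\begin{align*}
\mathit{same}&:=\bigwedge_{j=1}^m(P_jy\leftrightarrow P_jv),\\
\mathit{next}&:=Q_1y\wedge\bigwedge_{j=1}^m
\Bigl(\bigl(P_jv\leftrightarrow\neg(P_jy\leftrightarrow Q_jy)\bigr)\wedge
\bigl(Q_{j+1}y\leftrightarrow(Q_jy\wedge P_jy)\bigr)\Bigr).
\end{align*}
They imply $\nu(v)=\nu(y)$ and $\nu(v)=\nu(y)+1$, respectively. On
$\mathbb Z/2^m$ itself, with the intended bits and carries, they define $v=y$
and $v=y+1$.

\begin{prop}
For fixed $k\ge2$, the worst-case size of a smallest model for a satisfiable
formula of length at most $n$ in $k$ variables is $2^{\Theta(n)}$.
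\end{prop}

\begin{proof}
With the first choice of weights in Proposition~\ref{weights}, $R=(2k)^k$ is a
constant. So Theorem~\ref{Rep} gives models of size polynomial in the number
$N\le2^n$ of types. Conversely,
$\All(\edual_y\,\mathit{next}\wedge\edual_v\,\mathit{same})$ holds in the model
with all assignments over $\mathbb Z/2^m$, and in each of its models $\nu(y)$
takes all $2^m$ values.
\end{proof}

\subsection{Uniform dependence models}

Following \cite[Section~5.3]{BvB}, a dependence model is \emph{uniform} if each
dependence atom has the same truth value at all admissible assignments.

\begin{thm}
A formula of length $n$ that has a uniform model has one of size at most
$2^{4(n+1)^2}$. Conversely, there are formulas of length $O(m)$ that have
uniform models, but no models of size less than $2^{m^2}$.
\end{thm}

\begin{proof}
\emph{The upper bound.} Let $\Phi$ be the set of subformulas, and let $\fM$ be
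the type model of a uniform model for the formula. All its types have the same
closure operator $\cl$. Let $\mathcal C$ be the family of closures of relevant
sets, so that $|\mathcal C|\le n+1$. Put $M=2^{4n+4}$. Each tuple
$a\in\{1,\dots,M\}^{\mathcal C}$ gives an assignment
\[
s_a(x)=\bigl(x,\ (a_C)_{C\in\mathcal C,\ x\notin C}\bigr).
\]
Then $\Ag(s_a,s_b)=\bigcap\{C\in\mathcal C:a_C\ne b_C\}$, where the empty
intersection is $V$. In particular, all agreement sets are closed.

Toss an independent fair coin for each pair consisting of a formula
$\psi\in\Phi$ with $\Free(\psi)\not\subseteq C_0$ and a restriction
$s_a\!\upharpoonright\!\Free(\psi)$. Let $\tau(s_a)$ contain those $\psi$ whose
coin shows heads, together with the formulas with free variables in $C_0$ that
belong to the members of $\fM$. Put $A=\{s_a:\tau(s_a)\in\fM\}$. Then (R1)
holds, and $|A|\le M^{n+1}=2^{4(n+1)^2}$.

Fix a tuple $a$, a set $C\in\mathcal C$ and a type $\Delta\in\fM$. Consider the
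$M-1$ tuples $b$ that differ from $a$ exactly at $C$; they have
$\Ag(s_a,s_b)=C$. Say that $b$ \emph{succeeds} if $\tau(s_b)$ agrees with
$\Delta$ on all $\psi$ with $\Free(\psi)\not\subseteq C$. For such $\psi$,
different tuples $b$ use different coins. So these tuples succeed
independently, each with probability at least $2^{-n}$, and all of them fail
with probability at most $\exp(-(M-1)2^{-n})\le\exp(-8^{n+1})$. The number of
triples $(a,C,\Delta)$ is at most
\[
M^{n+1}(n+1)2^n\le2^{5(n+1)^2}<\exp(8^{n+1}).
\]
Hence the coins can be fixed so that every triple has a successful $b$.

For a successful $b$, the relation $\tau(s_a)\approx_C\Delta$ implies
$\tau(s_b)=\Delta$. This proves (R2). It also proves $A\ne\emptyset$, since the
relation always holds for $C=C_0$. So Lemma~\ref{truth} applies. The resulting
model is uniform. If $y$ lies in every $C\in\mathcal C$ that contains $X$, then
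$D_Xy$ holds everywhere, by the description of the agreement sets. Otherwise it
fails everywhere, by (R2) with $\Delta=\tau(s)$.

\medskip
\emph{The lower bound.} Use variables $y,v$ and $x_i,l_i,r_i$ for
$1\le i\le m$, and two binary predicates $S,T$. Apply $\All$ to the conjunction
of the following formulas:
\[
\begin{array}{ll}
D_{x_1,\dots,x_m}y,\qquad Syv\to\mathit{next},\qquad
Tyv\to\mathit{same},\\[1.5mm]
D_{l_{i+1}}l_i\wedge D_{l_{i+1}}x_i\wedge D_{r_i}r_{i+1}\wedge
D_{r_i}x_{i+1}&(1\le i<m),\\[1.5mm]
\edual_{l_i,r_i,y}\,Syv\ \wedge\ \edual_{l_i,r_i,v}\,Tyv&(1\le i\le m).
\end{array}
\]
The total length is $O(m)$. For a model, let $x_1,\dots,x_m,v$ range freely
over $\mathbb Z/2^m$, and put $y=x_1+\dots+x_m$, $l_i=(x_1,\dots,x_{i-1})$ and
$r_i=(x_{i+1},\dots,x_m)$. Interpret $S$ as successor and $T$ as equality.
Each variable is a homomorphism on the group $(\mathbb Z/2^m)^{m+1}$. So each
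dependence atom expresses an inclusion between kernels, and the model is
uniform.

In an arbitrary model, keeping $l_i$ and $r_i$ fixed keeps all $x_j$ with
$j\ne i$ fixed. Using the two modalities of the last line in turn, we can then
raise $\nu(y)$ by one, as often as we like. Since $x_1,\dots,x_m$ determine
$y$, the set $B$ of admissible values of $(x_1,\dots,x_m)$ has the following
property: for each tuple in $B$ and each $i$, at least $2^m$ tuples in $B$
agree with it outside coordinate $i$. Thus the last coordinate takes at least
$2^m$ values, and each resulting slice has the same property in one dimension
less. By induction on the dimension, $|B|\ge(2^m)^m$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Related work}\label{related}

{\bf Type models.} Section~\ref{types} follows the method of Baltag and van
Benthem \cite[Section~4]{BvB}, which in turn extends the quasi-models of
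\cite{ABN}. The change is that closures are generated from the atoms of the
given formula. This lowers the bound on the number of types from doubly to
singly exponential.

\medskip
{\bf The finite model property.} Koudijs \cite{Kou} obtained finite models by
applying Herwig's theorem on extending partial isomorphisms to a finite part of
the tree model. We are not aware of an explicit size bound derived along this
route, or of an earlier superexponential lower bound. Our construction does not
use Herwig's theorem.

\medskip
{\bf Guarded logic.} Van Benthem, ten Cate and Koudijs \cite{BCK} translate in
both directions between LFD and the Guarded Fragment GF, and derive the
complexity result quoted above. Both translations can be exponential when the
number of variables grows. In the direction from GF to LFD, no polynomial-time
reduction of satisfiability is possible: GF is \textsc{2ExpTime}-complete
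\cite{Gra}, so such a reduction would contradict Corollary~\ref{time} and the
time hierarchy theorem.

GF has models of doubly exponential size \cite{BGO}, and Fiuk \cite{Fiuk} has
shown that its optimal bound is $2^{2^{\Theta(n\log n)}}$, in the same measure
of length as ours. These results do not supply small dependence models, because
the passage from guarded models to dependence models in \cite{BCK} goes through
an infinite unravelling.

\medskip
{\bf Origins of the methods.} Building a table from the closed sets of a
dependence relation goes back to Armstrong \cite{Arm}; see also
\cite[Section~2]{BvB}. The coordinates $a_C$ in Section~\ref{special} are of
this kind. Coding objects by finite sets with prescribed overlaps is
reminiscent of the proof by Herwig and Lascar \cite{HL} of the extension
property for graphs. Random constructions of finite models were used by
Gurevich and Shelah \cite{GS}, and for GF by Fiuk \cite{Fiuk}; our union bounds
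follow their scheme. The induction in Claim (b) of Proposition~\ref{weights} is
a standard argument for the non-vanishing of a partition function
\cite{GK,SS}. What is added here is the use of one function $h$ to fit the
patterns of different types together, the estimate of its weights in terms of
formula length, and the labels that turn inclusion into functional dependence.

\section{Conclusion}\label{concl}

Reasoning in LFD takes exponential time, whatever the number of variables.
Exhibiting a model can take doubly exponentially many rows, and never more.
The second exponential arises only when many variables and truly local
dependence are present together.

Theorem~\ref{main} is optimal in terms of formula length, up to the constants
in the exponents. A finer question remains about the number of variables alone.
Let $g(k)$ be the least integer such that every type model with $N$ types in at
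most $k$ variables is represented by a model of size at most $(2N)^{g(k)}$.
Theorem~\ref{Rep} gives $g(k)\le6(2k)^{4k}$. Since $\theta_m$ has only
$2^{O(m)}$ types, Theorem~\ref{large} gives $g(k)\ge2^{\Omega(k)}$.

\medskip\noindent
{\bf Open problem}\quad\emph{Is $g(k)=2^{O(k)}$?}

\end{document}
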